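\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{tikz}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}{Lemma}[section]
\newtheorem{prpstn}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{dfntn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmrk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathcal E}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\PP}{\mathcal P_0}
\newcommand{\TT}{\mathcal T}
\newcommand{\FF}{\mathcal F}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{The second $\Gamma$-limit and the selection of gradient Young measures in a one-dimensional problem with arbitrarily many wells}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

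\begin{abstract}
We study the energy $\int_0^1(\eps^6u_{xx}^2+W(u_x)+u^2)\dd x$, a one-dimensional model for microstructure in crystals. For three-well potentials, Della Porta computed the $\Gamma$-limit of this energy divided by $\eps^2$, under several conditions on the wells and on the barriers between them. We compute the $\Gamma$-limit for every continuous $W\ge0$ which stays away from zero at infinity and has wells of both signs. The set of wells may be infinite. The limit density is the convex envelope of an explicit function of the Young measure. For three wells we give it in closed form, and we find that it is affine if and only if one explicit inequality holds.

We then show that, if $W(0)>0$, minimizers always generate the Young measure carried by the two wells adjacent to the origin. If these two wells are isolated and $\eps$ is small, the minimizers are exactly those of a two-well problem.
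\end{abstract}

\section{Introduction}

In the elasticity theory of martensitic transformations the stored energy has several wells, and its infimum is often not attained \cite{BJ}. Minimizing sequences develop finer and finer oscillations, which are described by gradient Young measures. Many different measures may have zero energy, and one would like to know which of them survive when a small interfacial energy is added. The standard one-dimensional model for this question is
\begin{equation}\label{energy}
\EE^\eps(u)=\int_0^1\bigl(\eps^6u_{xx}^2+W(u_x)+u^2\bigr)\dd x,\qquad u\in V:=H^2(0,1)\cap H^1_0(0,1).
\end{equation}
Its minimum is of order $\eps^2$. We therefore set
\[
I^\eps(u)=I^\eps(u,\nu):=
\begin{cases}
\eps^{-2}\EE^\eps(u),&\text{if $u\in V$ and $\nu_x=\delta_{u_x(x)}$ a.e.,}\\
+\infty,&\text{otherwise,}
\end{cases}
\]
on $L^2(0,1)\times L^\infty_{w^*}(0,1;\mathcal M)$. Here $\mathcal M$ is the space of bounded Radon measures on $\R$, and the second factor carries the weak$*$ topology of the dual of $L^1(0,1;C_0(\R))$. The $\Gamma$-limit of $I^\eps$ is called the second $\Gamma$-limit of $\EE^\eps$.

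When $W$ has two wells, M\"uller \cite{Mu} proved in the symmetric case that minimizers are periodic for small $\eps$. Further results on two-well problems of this type can be found in \cite{AM,RW,Yip}. With two wells there is only one Young measure of zero energy, so there is nothing to select at the level of Young measures.

The closest work to ours is that of Della Porta \cite{DP}, who considered three wells $z_1<0<z_2<z_3$. He assumed $p$-growth at infinity and a power-type lower bound near the wells (his hypotheses (H2) and (H5)), and proved two theorems.
\begin{itemize}
\item If three polynomial inequalities (H6)--(H8) hold, then the $\Gamma$-limit of $I^\eps$ has the affine density $A_0\nu_x(\{z_2\})+B_0\nu_x(\{z_3\})$, with explicit constants $A_0,B_0$ \cite[Theorem 1.1]{DP}.
\item If $z_3\le3|z_1|$, then minimizers generate the Young measure supported in $\{z_1,z_2\}$ \cite[Theorem 1.2]{DP}.
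\end{itemize}
He also showed that the affine formula is false when (H7) or (H8) fails, and suggested that (H6) might be removable. To our knowledge, the $\Gamma$-limit in the remaining cases, the selection result for $z_3>3|z_1|$, and both questions for four or more wells have remained open.

We settle these questions assuming only that
\begin{itemize}
\item[(A1)] $W\colon\R\to[0,\infty)$ is continuous;
\item[(A2)] $\liminf_{|s|\to\infty}W(s)>0$;
\item[(A3)] $\ZZ:=\{s\in\R\colon W(s)=0\}$ contains a negative and a positive number.
\end{itemize}
The set $\ZZ$ is compact. It may be infinite, and it may contain $0$. Let $\PP$ be the set of probability measures on $\ZZ$ with zero mean. It is convex, and compact and metrizable for the narrow topology.

Put $\Phi(s):=2\int_0^s\sqrt{W(r)}\dd r$. For a compactly supported probability measure $\mu$ on $\R$ define
\begin{align*}
S_\pm(\mu)&:=\sup\bigl\{2|\Phi(s)|-|\Phi(r)|\colon r,s\in\supp\mu,\ \pm r>0,\ \pm s>0\bigr\},\qquad S:=S_++S_-,\\
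Y_\mu(s)&:=\int_{\{0\le r/s\le1\}}|r|\dd\mu(r)\quad(s\neq0),\qquad\qquad
Q(\mu):=\frac13\int_\R\frac{Y_\mu(s)^3}{s^2}\dd s,
\end{align*}
with the convention $\sup\varnothing=0$, and
\begin{equation}\label{phi}
\varphi(\mu):=\inf_{l>0}\Bigl(\frac{S(\mu)}l+Q(\mu)l^2\Bigr)=\Bigl(\frac{27}4S(\mu)^2Q(\mu)\Bigr)^{\frac13}.
\end{equation}
As explained in Section \ref{sec:tooth}, $\varphi(\mu)$ is the optimal energy density of a saw-tooth whose slopes have distribution $\mu$ and get steeper towards the tip of each tooth. Finally, let
\[
\psi:=\text{the largest convex lower semicontinuous function on $\PP$ with $\psi\le\varphi$.}
\]
Our first result identifies the second $\Gamma$-limit.

\begin{thrm}\label{thm:gamma}
Assume {\rm(A1)--(A3)}. As $\eps\downarrow0$, $I^\eps$ $\Gamma$-converges in $L^2(0,1)\times L^\infty_{w^*}(0,1;\mathcal M)$ to
\[
I^0(u,\nu)=
\begin{cases}
\int_0^1\psi(\nu_x)\dd x,&\text{if $u=0$ and $\nu_x\in\PP$ for a.e. $x$,}\\
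+\infty,&\text{otherwise.}
\end{cases}
\]
Moreover, sequences with $\eps_j\to0$ and bounded energy $I^{\eps_j}$ are relatively compact.
\end{thrm}

We next consider minimizers of $\EE^\eps$, which exist by the direct method. If $W(0)=0$ the only minimizer is $u=0$. So let $W(0)>0$, and let $z_-<0<z_+$ be the two wells adjacent to the origin. Set
\[
E_0:=\Phi(z_+)-\Phi(z_-),\qquad h:=\frac{z_+|z_-|}{z_+-z_-},\qquad e_*:=\Bigl(\frac32E_0h\Bigr)^{\frac23},\qquad
\nu^*:=\frac{z_+\delta_{z_-}+|z_-|\delta_{z_+}}{z_+-z_-}.
\]

\begin{thrm}\label{thm:select}
Assume {\rm(A1)--(A3)} and $W(0)>0$, and let $u^\eps$ be a minimizer of $\EE^\eps$. Then, as $\eps\downarrow0$:
\begin{itemize}
\item[\rm(i)] $I^\eps(u^\eps)\to e_*$, $u^\eps\to0$ in $L^2(0,1)$, and $\delta_{u^\eps_x}\to\nu^*$ in $L^\infty_{w^*}(0,1;\mathcal M)$.
\end{itemize}
Suppose in addition that $W$ does not vanish identically on any interval $[z_+,z_++\delta]$ or $[z_--\delta,z_-]$ with $\delta>0$. Then:
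\begin{itemize}
\item[\rm(ii)] $\max_{[0,1]}u^\eps_x\to z_+$ and $\min_{[0,1]}u^\eps_x\to z_-$;
\item[\rm(iii)] if $\widetilde W$ satisfies {\rm(A1)--(A2)} and equals $W$ in a neighbourhood of $[z_-,z_+]$, then for all small $\eps$ the functionals \eqref{energy} with potentials $W$ and $\widetilde W$ have the same minimizers.
\end{itemize}
\end{thrm}

Part (i) extends \cite[Theorem 1.2]{DP} to any number of wells in any position. Parts (ii) and (iii) are new even for the potentials treated there. They say that the outer wells are not visited at all, not even on a set of small measure. In particular, if $z_\pm$ are isolated in $\ZZ$, one can choose $\widetilde W$ with exactly two wells.

For three wells $z_1<0<z_2<z_3$ the envelope $\psi$ can be computed. Here $E_0=\Phi(z_2)-\Phi(z_1)$. Let
\[
E_1:=\Phi(z_3)-\Phi(z_2),\qquad\alpha:=\frac1{z_2}-\frac1{z_3},\qquad\beta:=\frac1{z_3}-\frac1{z_1},
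\]
\[
F(t):=\bigl(\tfrac32(E_0+2E_1)\bigr)^{\frac23}(\alpha t^3+\beta)^{\frac13},\quad
F_0:=\bigl(\tfrac32(E_0+E_1)\bigr)^{\frac23}\beta^{\frac13},\quad
F_1:=\bigl(\tfrac32E_0\bigr)^{\frac23}(\alpha+\beta)^{\frac13}.
\]
The constants of \cite{DP} are $A_0=z_2F_1$ and $B_0=z_3F_0$.

\begin{thrm}\label{thm:three}
Assume {\rm(A1)--(A2)} and $\ZZ=\{z_1,z_2,z_3\}$ with $z_1<0<z_2<z_3$. For $\mu=\sum_k\lambda_k\delta_{z_k}\in\PP$ put $b:=z_2\lambda_2+z_3\lambda_3$ and $t:=z_2\lambda_2/b\in[0,1]$.
\begin{itemize}
\item[\rm(i)] If
\begin{equation}\label{criterion}
E_0^{\frac23}(\alpha+\beta)^{\frac13}\le(E_0+E_1)^{\frac23}\beta^{\frac13}+E_1^{\frac23}\alpha^{\frac13},
\end{equation}
then $\psi(\mu)=A_0\lambda_2+B_0\lambda_3$.
\item[\rm(ii)] If \eqref{criterion} fails, then $t_0:=\bigl(\frac{\beta E_1}{\alpha(E_0+E_1)}\bigr)^{1/3}<1$, the equation $F(t_1)+F'(t_1)(1-t_1)=F_1$ has exactly one solution $t_1\in(t_0,1)$, and
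\[
\psi(\mu)=b\cdot
\begin{cases}
F_0+F'(t_0)\,t,&0\le t\le t_0,\\
F(t),&t_0\le t\le t_1,\\
F_1-F'(t_1)(1-t),&t_1\le t\le1.
\end{cases}
\]
In this case $\psi(\mu)<A_0\lambda_2+B_0\lambda_3$ whenever $\lambda_2\lambda_3>0$.
\end{itemize}
\end{thrm}

Inequality \eqref{criterion} turns out to be equivalent to (H7). Hence (H7) alone is necessary and sufficient for the conclusion of \cite[Theorem 1.1]{DP}, and (H5), (H6) and (H8) can be dropped.

The lower bound in \cite{DP} rests on a classification of the possible shapes of $u$ between two transition layers. We avoid such a classification by using the height $|u|$ as the independent variable. At each height we sort the slopes of $u$. This splits $u$ into single teeth without increasing the energy or changing the distribution of slopes. A concavity argument then shows that only teeth with convex flanks matter.

Several ingredients are borrowed. Interfaces are estimated by the Modica--Mortola inequality \cite{MM}. Cutting a function at its zeros and gluing pieces by odd reflection are devices familiar from M\"uller's work \cite{Mu}. For three wells, our teeth are the patterns of \cite[Section 3 and Proposition 7.1]{DP}, and a different rearrangement of slopes, for monotone functions, is used in \cite[Lemma 4.2]{DP}.

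The paper is organized as follows. Section \ref{sec:tooth} collects the properties of $\varphi$ and $\psi$. Sections \ref{sec:upper} and \ref{sec:lower} contain the upper and the lower bound, which are combined in Section \ref{sec:gamma} to prove Theorem \ref{thm:gamma}. Theorem \ref{thm:select} is proved in Section \ref{sec:select}. In Section \ref{sec:three} we prove Theorem \ref{thm:three} and discuss two examples.

Throughout, (A1)--(A3) are in force, and $c$ is a positive constant, independent of $\eps$ and $j$, which may change from one occurrence to the next. We write $\langle\mu,g\rangle=\int g\dd\mu$, and $|I|$ for the length of an interval $I$. Piecewise affine functions are continuous and have finitely many pieces. $\Gamma$-convergence is meant along sequences $\eps_j\downarrow0$, as in \cite{Br}. All the parametrized measures that occur lie in the unit ball of $L^\infty_{w^*}(0,1;\mathcal M)$, which is compact and metrizable.

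\section{The energy of a single tooth}\label{sec:tooth}

It is convenient to rescale. For an interval $I$ and $v\in H^2(I)$ let
\[
J_\eps(v;I):=\int_I\bigl(\eps^2(v'')^2+\eps^{-2}W(v')+v^2\bigr)\dd t.
\]
We omit $I$ when it is the whole domain of $v$. If $u\in V$ and $v(t)=\eps^{-1}u(\eps t)$, then
\begin{equation}\label{rescale}
I^\eps(u)=\eps J_\eps(v;(0,\eps^{-1})).
\end{equation}
Denote the total variation by $\Var$. Since $\eps^2(v'')^2+\eps^{-2}W(v')\ge2\sqrt{W(v')}\,|v''|$, we have
\begin{equation}\label{MM}
J_\eps(v;I)\ge\int_Iv^2\dd t+\Var_I\Phi(v'),\qquad\qquad\int_IW(v')\dd t\le\eps^2J_\eps(v;I).
\end{equation}

\begin{dfntn}
Let $l>0$, and let $\mu$ be a finitely supported probability measure on $\R\setminus\{0\}$ with zero mean. The \emph{tooth} $\tau_{\mu,l}\colon[0,l]\to[0,\infty)$ is the piecewise affine function which starts at $0$, takes first the positive slopes in $\supp\mu$ in increasing order, and then the negative ones in increasing order. Each slope $z$ is kept on an interval of length $l\mu(\{z\})$.
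\end{dfntn}

Thus $\tau_{\mu,l}(l)=0$, and on both flanks the modulus of the slope increases with the height (see Figure \ref{fig:tooth}).

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\draw[->] (-0.3,0)--(7.2,0) node[right]{$t$};
\draw[thick] (0,0)--(1.2,0.6)--(1.7,1.6)--(3.3,0);
\draw[thick,dashed] (3.3,0)--(4.9,-1.6)--(5.4,-0.6)--(6.6,0);
\node at (0.45,0.5){$z_2$};\node at (1.15,1.2){$z_3$};\node at (2.8,0.95){$z_1$};
\node[below] at (0,0){$0$};\node[below] at (3.2,0){$l$};
\end{tikzpicture}
\caption{A tooth with three slopes, followed by its odd reflection.}\label{fig:tooth}
\end{figure}

\begin{lmm}\label{lem:tooth}
The tooth $\tau=\tau_{\mu,l}$ satisfies $\Var_{(0,l)}\Phi(\tau')=S(\mu)$ and $\int_0^l\tau^2\dd t=l^3Q(\mu)$.
\end{lmm}
\begin{proof}
Let $m\le M$ be the smallest and the largest positive slope. The rising flank contributes $\Phi(M)-\Phi(m)$ to the variation, and the part of the jump at the tip which lies above $0$ contributes $\Phi(M)$. The sum is $S_+(\mu)$. In the same way the negative slopes give $S_-(\mu)$.

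Let $b=\max\tau$, and let $p(y)$ be the slope of the rising flank at height $y\in(0,b)$. For $s>0$ the set $\{p\le s\}$ is an interval with endpoints $0$ and $lY_\mu(s)$. So the integral of $\tau^2$ over this flank equals
\[
\int_0^b\frac{y^2}{p(y)}\dd y=\int_0^\infty\frac1{s^2}\int_{\{p\le s\}}y^2\dd y\dd s=\frac{l^3}3\int_0^\infty\frac{Y_\mu(s)^3}{s^2}\dd s.
\]
The other flank gives the integral over $s<0$.
\end{proof}

\begin{lmm}\label{lem:lsc}
Let $\mu_j,\mu$ be compactly supported probability measures with $\mu_j\to\mu$ narrowly. Then
\[
S(\mu)\le\liminf_jS(\mu_j),\qquad Q(\mu)\le\liminf_jQ(\mu_j),\qquad\varphi(\mu)\le\liminf_j\varphi(\mu_j).
\]
If the supports of the $\mu_j$ are uniformly bounded, then $Q(\mu_j)\to Q(\mu)$. Finally, $Q(\mu)=0$ if and only if $\mu=\delta_0$.
\end{lmm}
\begin{proof}
Every point of $\supp\mu$ is a limit of points of $\supp\mu_j$. This gives the inequality for $S$. Next, $Y_{\mu_j}(s)\to Y_\mu(s)$ whenever $s\ne0$ is not an atom of $\mu$, so Fatou's lemma gives the inequality for $Q$. The one for $\varphi$ follows from \eqref{phi}. If all supports lie in $[-R,R]$, then $Y_{\mu_j}(s)\le\min\{|s|,R\}$, and dominated convergence applies. The last statement is clear from the definition.
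\end{proof}

We use two standard descriptions of the convex envelope, both consequences of the Hahn--Banach theorem (see \cite[Chapter I]{ET}). First,
\begin{equation}\label{dual}
\psi(\mu)=\sup_{g\in\mathcal G}\langle\mu,g\rangle,\qquad
\mathcal G:=\bigl\{g\in C(\ZZ)\colon\langle\mu',g\rangle\le\varphi(\mu')\text{ for all }\mu'\in\PP\bigr\}.
\end{equation}
Second, the epigraph of $\psi$ is the closed convex hull of the epigraph of $\varphi|_{\PP}$.

Let $\TT$ consist of the finitely supported $\mu\in\PP$ with $\mu(\{0\})=0$, together with $\delta_0$ if $0\in\ZZ$.

\begin{lmm}\label{lem:density}
For every $\mu\in\PP$ there are finite convex combinations $\sum_k\theta^n_k\mu^n_k$ of elements $\mu_k^n\in\TT$ which converge to $\mu$ as $n\to\infty$ and satisfy $\limsup_n\sum_k\theta_k^n\varphi(\mu^n_k)\le\psi(\mu)$.
\end{lmm}
\begin{proof}
Let $\mathcal C$ be the closed convex hull of the epigraph of $\varphi|_\TT$. It suffices to show that $(\mu,a)\in\mathcal C$ whenever $\mu\in\PP$ and $a\ge\varphi(\mu)$.

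If $\mu=(1-\theta)\delta_0+\theta\mu'$ with $\theta\in(0,1)$ and $\mu'(\{0\})=0$, then $S(\mu)=S(\mu')$ and $Q(\mu)=\theta^3Q(\mu')$. Hence $\varphi(\mu)=(1-\theta)\varphi(\delta_0)+\theta\varphi(\mu')$. We may therefore assume $\mu(\{0\})=0$.

Approximate the restrictions of $\mu$ to $(0,\infty)$ and to $(-\infty,0)$ by finitely supported measures carried by $\supp\mu\cap(0,\infty)$ and $\supp\mu\cap(-\infty,0)$. After multiplying the two approximations by suitable factors tending to $1$, their sum $\mu_n$ has mass one and zero mean. Then $\mu_n\in\TT$, $\mu_n\to\mu$, $S(\mu_n)\le S(\mu)$, and $Q(\mu_n)\to Q(\mu)$ by Lemma \ref{lem:lsc}. So $\limsup_n\varphi(\mu_n)\le\varphi(\mu)$, and the claim follows.
\end{proof}

\begin{rmrk}
If $\ZZ$ has $n$ elements, then $\PP$ is a polytope of dimension $n-2$ and $Q$ is a cubic polynomial in the volume fractions. By Carath\'eodory's theorem and Lemma \ref{lem:lsc},
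\[
\psi(\mu)=\min\Bigl\{\sum_{k=1}^{n-1}\theta_k\varphi(\mu_k)\colon\theta_k\ge0,\ \mu_k\in\PP,\ \sum_{k=1}^{n-1}\theta_k\mu_k=\mu\Bigr\}.
\]
So an optimal microstructure never needs more than $n-1$ kinds of teeth.
\end{rmrk}

\section{Construction of an upper bound}\label{sec:upper}

We first construct transition layers which round off a corner without altering the function away from it.

\begin{lmm}\label{lem:layer}
Let $z,z'\in\ZZ$ be distinct and let $\kappa>0$. There are $R>0$ and a monotone Lipschitz function $w$ with $w=z$ on $(-\infty,-R]$, $w=z'$ on $[R,\infty)$, and
\[
\int_{-R}^Rw\dd t=R(z+z'),\qquad\int_\R\bigl((w')^2+W(w)\bigr)\dd t\le|\Phi(z')-\Phi(z)|+\kappa.
\]
\end{lmm}
\begin{proof}
By reflection we may assume $z<z'$. For $\gamma>0$ let $w$ be the inverse of $s\mapsto\int_z^s(W(r)+\gamma)^{-1/2}\dd r$, $s\in[z,z']$, extended by the constants $z$ and $z'$. Its energy is at most $2\int_z^{z'}\sqrt{W+\gamma}\dd s$, which gives the inequality for small $\gamma$. A suitable translation makes $\int_\R(w-z\chi_{(-\infty,0)}-z'\chi_{(0,\infty)})\dd t=0$. It remains to take $R$ large.
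\end{proof}

\begin{prpstn}\label{prop:upper}
Let $0=x_0<\dots<x_n=1$, and let $\nu_x=\mu_i\in\TT$ for $x\in(x_{i-1},x_i)$. For every $\delta>0$ there are $u_\eps\in V$ such that $(u_\eps,\delta_{u_{\eps,x}})\to(0,\nu)$ and
\[
\limsup_{\eps\downarrow0}I^\eps(u_\eps)\le\int_0^1\varphi(\nu_x)\dd x+\delta.
\]
\end{prpstn}
\begin{proof}
We define a piecewise affine function $\bar v_\eps$ on $[0,\eps^{-1}]$. If $\mu_i=\delta_0$, set $\bar v_\eps=0$ on $[x_{i-1}/\eps,x_i/\eps]$. Otherwise choose $l_i>0$ with $S(\mu_i)/l_i+Q(\mu_i)l_i^2\le\varphi(\mu_i)+\delta/2$, and divide this interval into equal cells of length $l_{i,\eps}$, with $l_{i,\eps}\to l_i$. On consecutive cells place, alternately, translates of $\tau(t)$ and of $-\tau(l_{i,\eps}-t)$, where $\tau=\tau_{\mu_i,l_{i,\eps}}$.

The slopes agree at the common endpoint of two such cells. The points $x_i/\eps$ add only a bounded amount of variation. Hence, by Lemma \ref{lem:tooth},
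\[
\limsup_{\eps\downarrow0}\eps\Bigl(\int_0^{1/\eps}\bar v_\eps^2\dd t+\Var\Phi(\bar v_\eps')\Bigr)\le\int_0^1\varphi(\nu_x)\dd x+\frac\delta2.
\]

The function $\bar v_\eps$ is bounded uniformly in $\eps$, and its slopes lie in a fixed finite subset of $\ZZ$. It has at most $c\eps^{-1}$ corners, whose distances from each other and from the boundary are bounded below. At a corner $t_0$ with slopes $z,z'$, replace $\bar v'_\eps$ on $\{|t-t_0|<R\eps^2\}$ by $w((t-t_0)/\eps^2)$, with $w$ and $R$ from Lemma \ref{lem:layer}. The integral of the derivative over each of these windows is unchanged. So we obtain $v_\eps\in H^2\cap H^1_0(0,\eps^{-1})$ which equals $\bar v_\eps$ outside the windows and differs from it by $O(\eps^2)$ inside.

Each window contributes at most $|\Phi(z')-\Phi(z)|+\kappa$ to the first two terms of $J_\eps(v_\eps)$, and these terms vanish elsewhere. By \eqref{rescale}, $u_\eps(x):=\eps v_\eps(x/\eps)$ satisfies the required estimate if $\kappa$ is chosen so that $c\kappa\le\delta/2$. Clearly $u_\eps\to0$ uniformly. The slopes of $\bar v_\eps$ have distribution $\mu_i$ on each cell, and the windows have total length $O(\eps^2)$ in the variable $x$. Therefore $\delta_{u_{\eps,x}}\to\nu$.
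\end{proof}

\section{Construction of a lower bound}\label{sec:lower}

The main step is an exact inequality for the sharp-interface energy in \eqref{MM}. It is important that it holds for arbitrary slopes, and not only for slopes in $\ZZ$.

\begin{dfntn}
A continuous function $g\colon\R\to\R$ is \emph{admissible} if $\langle\mu,g\rangle\le\varphi(\mu)$ for every finitely supported probability measure $\mu$ on $\R$ with zero mean.
\end{dfntn}

\begin{prpstn}\label{prop:rearr}
Let $g$ be admissible, and let $v$ be piecewise affine on $[0,T]$ with $v(0)=v(T)=0$. Then
\begin{equation}\label{rearr}
\int_0^T\bigl(v^2-g(v')\bigr)\dd t+\Var_{(0,T)}\Phi(v')\ge0.
\end{equation}
\end{prpstn}
\begin{proof}
We have $g(0)\le\varphi(\delta_0)=0$. So deleting the intervals on which $v$ is constant does not increase the left hand side, and we may assume that no slope is zero.

Call \emph{profile} a step function $p\colon(0,\infty)\to[0,\infty)$ with bounded support and finitely many jumps. Its values at the jump points are irrelevant. Set
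\[
\FF_\pm(p):=\Var_{(0,\infty)}\Phi(\pm p)+\int_{\{p>0\}}\frac{y^2-g(\pm p(y))}{p(y)}\dd y.
\]
The variation is the sum of the sizes of the jumps in the open half-line. No cost is attached to $y=0$.

\medskip\noindent\textbf{Step 1: the height as independent variable.}
Cut $[0,T]$ at the zeros of $v$ and at the points where $v'$ changes sign. On each resulting interval $I$, the function $|v|$ is strictly monotone and $v'$ has a constant sign $\sigma_I\in\{+,-\}$. Define a profile $p_I$ by $p_I(|v(t)|)=|v'(t)|$ for $t\in I$, and $p_I=0$ outside $|v|(I)$.

By a change of variables, the integral in $\FF_{\sigma_I}(p_I)$ equals $\int_I(v^2-g(v'))\dd t$. The variation in $\FF_{\sigma_I}(p_I)$ is the variation of $\Phi(v')$ in the interior of $I$, plus the one-sided value of $|\Phi(v')|$ at each endpoint of $I$ where $v\ne0$. Such an endpoint $t$ lies in $(0,T)$, and $v'$ changes sign there. So the jump of $\Phi(v')$ at $t$ has size $|\Phi(v'(t-))|+|\Phi(v'(t+))|$, which is the sum of the contributions of the two adjacent intervals. It follows that the left hand side of \eqref{rearr} is at least $\sum_I\FF_{\sigma_I}(p_I)$.

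\medskip\noindent\textbf{Step 2: sorting the slopes.}
Adding zero profiles if necessary, we may assume that there are $N$ profiles of each sign. For each $y$ let $p^\pm_1(y)\ge\dots\ge p_N^\pm(y)$ be the values $p_I(y)$ with $\sigma_I=\pm$, arranged in decreasing order. This defines new profiles $p_k^\pm$.

Sorting does not change the sum of the integrals. It does not increase the sum of the variations. Indeed, if $a^*,b^*$ are the decreasing rearrangements of $a,b\in[0,\infty)^N$, then
\[
\sum_k|a_k^*-b_k^*|=\int_0^\infty\bigl|\#\{k\colon a_k>r\}-\#\{k\colon b_k>r\}\bigr|\dd r\le\sum_k|a_k-b_k|.
\]
We apply this at each jump point to the left and right limits of the functions $|\Phi(\pm p_I)|$, recalling that $s\mapsto|\Phi(\pm s)|$ is non-decreasing on $[0,\infty)$. Thus
\[
\sum_I\FF_{\sigma_I}(p_I)\ge\sum_{k=1}^N\bigl(\FF_+(p_k^+)+\FF_-(p_k^-)\bigr).
\]

Since $v(0)=v(T)=0$, for all but finitely many $y>0$ the function $v$ crosses each of the levels $y$ and $-y$ as many times upwards as downwards. So the number of non-zero values $p_I(y)$ is the same for the two signs. Therefore $\{p_k^+>0\}$ and $\{p_k^->0\}$ coincide up to finitely many points. It now suffices to prove that
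\begin{equation}\label{pair}
\FF_+(p^+)+\FF_-(p^-)\ge0
\end{equation}
whenever $\{p^+>0\}$ and $\{p^->0\}$ have the same measure $b>0$.

\medskip\noindent\textbf{Step 3: reduction to monotone profiles.}
Let $p$ be a profile such that $\{p>0\}$ has measure $b$. We show that $p$ can be replaced, without increasing $\FF_\pm$, by a profile which is positive and non-decreasing on $(0,b)$ and zero on $(b,\infty)$. We use repeatedly that deleting terms from a finite sequence does not increase its variation.

First slide the intervals on which $p>0$ towards the origin, keeping their order, until they fill $(0,b)$. This increases neither the variation nor the integral of $y^2/p$, and it preserves the integral of $g(\pm p)/p$. Now $p$ takes values $q_1,\dots,q_m>0$ on the intervals of a partition $0=y_0<\dots<y_m=b$.

Suppose that $q_i>q_{i+1}$ for some $i<m$, and let $y_i$ vary in $[y_{i-1},y_{i+1}]$. As a function of $y_i$, the integral in $\FF_\pm$ has second derivative
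\[
2y_i\bigl(q_i^{-1}-q_{i+1}^{-1}\bigr)\le0.
\]
It is therefore minimized at $y_i=y_{i-1}$ or at $y_i=y_{i+1}$. Moving $y_i$ to that endpoint deletes $q_i$ or $q_{i+1}$, so the variation does not increase either. Each such move lowers $m$ by one. After finitely many moves the profile is non-decreasing on $(0,b)$.

\medskip\noindent\textbf{Step 4: conclusion.}
By Step 3 we may assume in \eqref{pair} that $p^+$ and $p^-$ are positive and non-decreasing on $(0,b)$ and vanish on $(b,\infty)$. They are then the profiles of the two flanks of a tooth $\tau_{\mu,l}$ of height $b$ and length $l=\int_0^b(1/p^++1/p^-)\dd y$. By Lemma \ref{lem:tooth} and \eqref{phi},
\[
\FF_+(p^+)+\FF_-(p^-)=S(\mu)+l^3Q(\mu)-l\langle\mu,g\rangle\ge l\bigl(\varphi(\mu)-\langle\mu,g\rangle\bigr)\ge0.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:H2}
Let $g$ be admissible. There is $c_g>0$ such that, for all $a<b$ and $v\in H^2(a,b)$,
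\[
\int_a^bg(v')\dd t\le\int_a^bv^2\dd t+\Var_{(a,b)}\Phi(v')+c_g\sum_{t\in\{a,b\}}\bigl(1+|v(t)|^3+|\Phi(v'(t))|\bigr).
\]
If $v(a)=v(b)=0$, the last term can be omitted.
\end{corollary}
\begin{proof}
Let $v_n$ be the piecewise affine interpolant of $v$ on the uniform partition of $[a,b]$ into $n$ intervals. As $v\in C^1([a,b])$, we have $v_n\to v$ and $v_n'\to v'$ uniformly. By the mean value theorem, the slopes of $v_n$ are values of $v'$ at an increasing sequence of points. Hence $\Var\Phi(v_n')\le\Var\Phi(v')$.

If $v(a)=v(b)=0$, apply Proposition \ref{prop:rearr} to $v_n$ and let $n\to\infty$. In general, first extend $v_n$ beyond $a$ and $b$ with slope $1$ or $-1$ until it reaches zero. The extension at $t\in\{a,b\}$ adds at most
\[
\tfrac13|v(t)|^3+|v(t)|\max|g(\pm1)|+|\Phi(v_n'(t))|+\max|\Phi(\pm1)|
\]
to the left hand side of \eqref{rearr}. Then let $n\to\infty$ again.
\end{proof}

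The next lemma produces admissible functions from the elements of $\mathcal G$.

\begin{lmm}\label{lem:penal}
Let $g\colon\R\to\R$ be bounded and continuous with $g|_\ZZ\in\mathcal G$. For every $\delta>0$ there is $K>0$ such that $g-\delta-KW$ is admissible.
\end{lmm}
\begin{proof}
Otherwise there are finitely supported probability measures $\mu_j$ with zero mean such that
\begin{equation}\label{contra}
\langle\mu_j,g\rangle>\varphi(\mu_j)+\delta+j\langle\mu_j,W\rangle.
\end{equation}
Then $\varphi(\mu_j)$ is bounded and $\langle\mu_j,W\rangle\to0$. By (A2), a subsequence converges narrowly to a probability measure $\mu$ supported in $\ZZ$.

We claim that $\mu$ has zero mean. This is clear if the supports of the $\mu_j$ are uniformly bounded. If they are not, then $S(\mu_j)\to\infty$ along a further subsequence, because $|\Phi(s)|\to\infty$ as $|s|\to\infty$. By \eqref{phi}, $Q(\mu_j)\to0$ along it, and Lemma \ref{lem:lsc} gives $\mu=\delta_0$.

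In both cases $\mu\in\PP$. By \eqref{contra} and Lemma \ref{lem:lsc}, $\langle\mu,g\rangle\ge\varphi(\mu)+\delta$. This contradicts $g|_\ZZ\in\mathcal G$.
\end{proof}

We can now prove the lower bound. No boundary conditions are required.

\begin{thrm}\label{thm:lower}
Let $\eps_j\to0$, $T_j\to\infty$, and let $v_j\in H^2(0,T_j)$ satisfy $J_{\eps_j}(v_j)\le CT_j$. Let $\mu_j:=T_j^{-1}\int_0^{T_j}\delta_{v_j'(t)}\dd t$. Then the sequence $\mu_j$ is tight. If it converges narrowly to $\mu$, then $\mu\in\PP$ and
\[
\liminf_jT_j^{-1}J_{\eps_j}(v_j)\ge\psi(\mu).
\]
\end{thrm}
\begin{proof}
By \eqref{MM}, $\langle\mu_j,W\rangle\le C\eps_j^2$. So the sequence is tight, and $\mu$ is a probability measure on $\ZZ$.

Fix $g\in\mathcal G$ and extend it to a bounded continuous function on $\R$. Let $\delta\in(0,\frac12)$, and take $K$ from Lemma \ref{lem:penal}. There are $a_j\in(0,\delta T_j)$ and $b_j\in((1-\delta)T_j,T_j)$ at which $v_j^2+\eps_j^{-2}W(v_j')\le C/\delta$. By (A2), $v_j$ and $v_j'$ are bounded at these points, uniformly in $j$. We apply \eqref{MM} and Corollary \ref{cor:H2} on $(a_j,b_j)$, with the admissible function $g-\delta-KW$, and obtain
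\[
T_j^{-1}J_{\eps_j}(v_j)\ge\langle\mu_j,g\rangle-2\delta\|g\|_\infty-\delta-KC\eps_j^2-cT_j^{-1},
\]
where $c$ depends on $g$ and $\delta$. Letting $j\to\infty$ and then $\delta\to0$ gives
\[
C\ge\liminf_jT_j^{-1}J_{\eps_j}(v_j)\ge\langle\mu,g\rangle\qquad\text{for every }g\in\mathcal G.
\]
Since $\varphi\ge0$, the function $g(s)=Ms$ belongs to $\mathcal G$ for every $M\in\R$. Hence $\mu$ has zero mean, and the conclusion follows from \eqref{dual}.
\end{proof}

\section{The second $\Gamma$-limit}\label{sec:gamma}

It remains to localize the two bounds. For a parametrized measure $\nu$ and an interval $I$, write $\nu_I:=|I|^{-1}\int_I\nu_x\dd x$. Let $\mathcal D_n$ be the partition of $(0,1)$ into $2^n$ equal intervals, and set $\nu^{(n)}_x:=\nu_I$ for $x\in I\in\mathcal D_n$. By the Lebesgue differentiation theorem, applied to a countable dense subset of $C_0(\R)$, we have $\nu^{(n)}_x\to\nu_x$ weakly$*$ in $\mathcal M$ for a.e. $x$.

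\subsection{Proof of Theorem \ref{thm:gamma}}

\noindent\textbf{Compactness.} If $I^{\eps_j}(u_j)\le C$, then $\|u_j\|_{L^2}^2\le C\eps_j^2$. The measures $\delta_{u_{j,x}}$ lie in the unit ball of $L^\infty_{w^*}(0,1;\mathcal M)$, which is compact.

\medskip\noindent\textbf{The $\Gamma$-liminf inequality.} Passing to a subsequence, we may assume that $(u_j,\delta_{u_{j,x}})\to(u,\nu)$ and that $I^{\eps_j}(u_j)$ has a finite limit. Then $u=0$.

Given $I=(a,b)\in\mathcal D_n$, apply Theorem \ref{thm:lower} to $v_j(t)=\eps_j^{-1}u_j(a+\eps_jt)$, with $T_j=|I|/\eps_j$. The corresponding measures $\mu_j$ converge to $\nu_I$ weakly$*$, and hence narrowly because they are tight. So $\nu_I\in\PP$, and the lower limit of the part of $I^{\eps_j}(u_j)$ coming from $I$ is at least $|I|\psi(\nu_I)$. Summing over $I\in\mathcal D_n$ gives
\[
\lim_jI^{\eps_j}(u_j)\ge\int_0^1\psi(\nu_x^{(n)})\dd x.
\]
As $\PP$ is compact, $\nu_x=\lim_n\nu_x^{(n)}\in\PP$ for a.e. $x$. We conclude by Fatou's lemma and the lower semicontinuity of $\psi$.

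\medskip\noindent\textbf{The $\Gamma$-limsup inequality.} Let $I^+(\nu)$ be the $\Gamma$-limsup of $I^{\eps_j}$ at $(0,\nu)$. It is lower semicontinuous on the unit ball. By Proposition \ref{prop:upper}, $I^+(\nu)\le\int_0^1\varphi(\nu_x)\dd x$ for every step function $\nu$ with values in $\TT$.

Next let $\nu$ be a step function whose value on the interval $I_i$ is a convex combination $\sum_k\theta_{ik}\mu_{ik}$ of elements of $\TT$. Then $\nu$ is the weak$*$ limit of step functions which, in $I_i$, alternate finely between the $\mu_{ik}$ in the proportions $\theta_{ik}$. Hence
\[
I^+(\nu)\le\sum_i|I_i|\sum_k\theta_{ik}\varphi(\mu_{ik}).
\]
Lemma \ref{lem:density} and lower semicontinuity then give $I^+(\nu)\le\int_0^1\psi(\nu_x)\dd x$ for every step function $\nu$ with values in $\PP$.

Finally, let $\nu_x\in\PP$ for a.e. $x$. By \eqref{dual}, $|I|\psi(\nu_I)\le\int_I\psi(\nu_x)\dd x$ for every interval $I$. Therefore
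\[
I^+(\nu)\le\liminf_nI^+(\nu^{(n)})\le\liminf_n\int_0^1\psi(\nu_x^{(n)})\dd x\le\int_0^1\psi(\nu_x)\dd x.
\]
This completes the proof.\qed

\section{Selecting minimizing sequences}\label{sec:select}

In this section $W(0)>0$. We first minimize $\psi$.

\begin{prpstn}\label{prop:min}
For every $\mu\in\PP$ we have $\psi(\mu)\ge e_*$, with equality if and only if $\mu=\nu^*$.
\end{prpstn}
\begin{proof}
Every $\mu\in\PP$ charges both $[z_+,\infty)$ and $(-\infty,z_-]$, so $S(\mu)\ge E_0$. Since $Y_\mu$ is linear in $\mu$, the function $Q^{1/3}$ is convex by Minkowski's inequality. It is continuous on $\PP$ by Lemma \ref{lem:lsc}. Hence
\[
\psi(\mu)\ge\bigl(\tfrac32E_0\bigr)^{\frac23}\bigl(3Q(\mu)\bigr)^{\frac13}.
\]
The function $Y_\mu$ vanishes outside $A:=\R\setminus(z_-,z_+)$, and $\int_As^{-2}\dd s=h^{-1}$. By Fubini's theorem and H\"older's inequality,
\[
1=\int_AY_\mu(s)s^{-2}\dd s\le\bigl(3Q(\mu)\bigr)^{\frac13}h^{-\frac23}.
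\]
So $\psi(\mu)\ge e_*$. Equality requires $Y_\mu$ to be a.e. constant on $A$. This means that $\supp\mu\subset\{z_-,z_+\}$, that is, $\mu=\nu^*$. Conversely, $S(\nu^*)=E_0$ and $3Q(\nu^*)=h^2$, so $\psi(\nu^*)\le\varphi(\nu^*)=e_*$.
\end{proof}

Thus $(0,\nu^*)$ is the only minimizer of $I^0$. Part (i) of Theorem \ref{thm:select} follows from Theorem \ref{thm:gamma} and the fundamental theorem of $\Gamma$-convergence \cite{Br}.

A single visit to an outer well costs only $O(\eps)$ in $I^\eps$, so the $\Gamma$-limit cannot detect it. To prove part (ii) we compare the energy with the optimal energy density at fixed $\eps$,
\[
e_\eps:=\inf\bigl\{l^{-1}J_\eps(v)\colon l>0,\ v\in H^2\cap H^1_0(0,l)\bigr\}.
\]
By \eqref{rescale} and part (i), $\limsup_{\eps\downarrow0}e_\eps\le e_*$. We call \emph{arc} a function in $H^2\cap H^1_0(a,b)$ without zeros in $(a,b)$, and $b-a$ its length. The excursion of $v'$ beyond the two inner wells is measured by
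\[
\Delta(v):=\bigl(\Phi(\max v')-\Phi(z_+)\bigr)_++\bigl(\Phi(z_-)-\Phi(\min v')\bigr)_+.
\]

\begin{lmm}\label{lem:excess}
For every $\delta>0$ there is $K>0$ such that, for all $\eps,l>0$ and $v\in H^2\cap H^1_0(0,l)$,
\[
(1+K\eps^2)J_\eps(v)\ge(e_*-\delta)l+\tfrac12\Delta(v).
\]
\end{lmm}
\begin{proof}
Let $\widehat W:=W$ on $[z_-,z_+]$ and $\widehat W:=W/4$ elsewhere, and let $\widehat\Phi$ be the corresponding function $\Phi$. The potential $\widehat W$ satisfies (A1)--(A3), and it has the same wells and the same constant $e_*$ as $W$. We apply Proposition \ref{prop:min}, Lemma \ref{lem:penal} with $g\equiv e_*$, and Corollary \ref{cor:H2} to $\widehat W$. Together with $\widehat W\le W$ and \eqref{MM}, they give
\[
\int_0^lv^2\dd t+\Var\widehat\Phi(v')\ge(e_*-\delta)l-K\int_0^l\widehat W(v')\dd t\ge(e_*-\delta)l-K\eps^2J_\eps(v).
\]
By Rolle's theorem $v'$ vanishes somewhere, so
\[
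\Var\Phi(v')-\Var\widehat\Phi(v')=\int_{\{v'\notin[z_-,z_+]\}}\sqrt{W(v')}\,|v''|\dd t\ge\tfrac12\Delta(v).
\]
We add the two inequalities and use \eqref{MM} once more.
\end{proof}

\begin{lmm}\label{lem:long}
There are $c_0,L,\eps_0>0$ such that, for $\eps<\eps_0$, every arc $v$ of length $l\ge L$ satisfies $J_\eps(v)\ge(e_*+c_0)l$.
\end{lmm}
\begin{proof}
Otherwise there are $\eps_j\to0$ and arcs $v_j$ on $(0,l_j)$, with $l_j\to\infty$ and $J_{\eps_j}(v_j)\le(e_*+j^{-1})l_j$. Replacing $v_j$ by $-v_j(l_j-\cdot)$ if necessary, we may assume $v_j>0$. Let $m_j$ be the mean of $v_j$. Then
\[
J_{\eps_j}(v_j-m_j)=J_{\eps_j}(v_j)-m_j^2l_j.
\]
Theorem \ref{thm:lower}, applied to $v_j-m_j$, and Proposition \ref{prop:min} show that $m_j\to0$ along a subsequence.

We now bound $m_j$ from below. Put
\[
c_1:=\min\bigl\{\Phi(\tfrac{z_+}2)-\Phi(\tfrac{z_+}4),\ \Phi(\tfrac{z_-}4)-\Phi(\tfrac{z_-}2)\bigr\}>0,\qquad
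\rho:=\frac{c_1}{4(e_*+1)},\qquad\gamma:=\frac{\min\{z_+,|z_-|\}}4.
\]
Take $\lfloor l_j/\rho\rfloor$ disjoint subintervals of $(0,l_j)$ of length $\rho$. At most $l_j/(4\rho)$ of them carry energy $c_1$ or more. So, for large $j$, at least $l_j/(2\rho)$ of them satisfy $J_{\eps_j}(v_j;I)<c_1$.

Let $I$ be one of these. Since $W$ is bounded away from zero on $[z_-/2,z_+/2]$, for large $j$ the derivative $v_j'$ takes a value outside this range somewhere in $I$. Since $\Var_I\Phi(v_j')<c_1$, either $v_j'\ge\gamma$ on all of $I$, or $v_j'\le-\gamma$ on all of $I$. As $v_j>0$, this gives $\int_Iv_j\dd t\ge\gamma\rho^2/2$. Summing over $I$ we get $m_j\ge\gamma\rho/4$, a contradiction.
\end{proof}

\begin{lmm}\label{lem:fit}
For small $\eps$ we have $\min I^\eps\le e_\eps+c\eps^2$.
\end{lmm}
\begin{proof}
Let $\eps<\eps_0$ be so small that $e_\eps<e_*+c_0/2$, $\eps^{-2}W(0)\ge e_*+c_0$ and $T:=\eps^{-1}\ge2L$. Fix $\eta\in(0,c_0/2)$, and choose a competitor in the definition of $e_\eps$ with energy density less than $e_\eps+\eta$.

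Almost everywhere on its zero set its derivative vanishes, so there the integrand of $J_\eps$ is at least $e_*+c_0>e_\eps+\eta$. The rest of the competitor consists of countably many arcs. One of them, say $v$ on $(0,l)$, must therefore satisfy $J_\eps(v)<(e_\eps+\eta)l$. By Lemma \ref{lem:long}, $l<L$.

For $\theta>0$ the function $v_\theta(t):=\theta v(t/\theta)$ on $(0,\theta l)$ has energy density
\[
D(\theta)=\theta^{-2}D_1+D_2+\theta^2D_3\ge e_\eps,
\]
where $D_1,D_2,D_3\ge0$ are the mean values of the three terms of $J_\eps(v)$. We have
\[
D(\theta)+D(\theta^{-1})=2D(1)+(\theta-\theta^{-1})^2(D_1+D_3).
\]
Using $D(\theta^{-1})\ge e_\eps$ and $D(1)<e_\eps+\eta$, we obtain
\[
D(\theta)\le e_\eps+2\eta+(\theta-\theta^{-1})^2(e_\eps+\eta).
\]
Take $N=\lfloor T/l\rfloor$ and $\theta=T/(Nl)$. Then $0\le\theta-\theta^{-1}\le2(\theta-1)\le4L\eps$. Gluing $N$ copies of $v_\theta$ by odd reflection gives a function in $H^2\cap H^1_0(0,T)$ with energy $TD(\theta)$. By \eqref{rescale}, $\min I^\eps\le D(\theta)$. Letting $\eta\to0$ proves the lemma.
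\end{proof}

\subsection{Proof of Theorem \ref{thm:select}}

Part (i) was proved after Proposition \ref{prop:min}.

For (ii), let $v(t)=\eps^{-1}u^\eps(\eps t)$ and $T=\eps^{-1}$. By Lemma \ref{lem:fit}, $J_\eps(v)\le e_\eps T+c\eps$. Let $(a,b)$ be a connected component of $\{v\ne0\}$. By the definition of $e_\eps$, we have $J_\eps(v;(0,a))\ge e_\eps a$ and $J_\eps(v;(b,T))\ge e_\eps(T-b)$. Hence
\[
J_\eps(v;(a,b))\le e_\eps(b-a)+c\eps.
\]
For small $\eps$, Lemma \ref{lem:long} then forces $b-a<L$. By Lemma \ref{lem:excess}, for every $\delta>0$,
\[
\tfrac12\Delta(v|_{[a,b]})\le(1+K\eps^2)\bigl(e_\eps(b-a)+c\eps\bigr)-(e_*-\delta)(b-a)\le\delta L+o(1),
\]
where $o(1)\to0$ as $\eps\downarrow0$, uniformly in the component.

Every point at which $v'\ne0$ lies in the closure of a component. As $\delta$ is arbitrary, it follows that $\Delta(v)\to0$. By the additional assumption on $W$, we have $\Phi(s)>\Phi(z_+)$ for $s>z_+$ and $\Phi(s)<\Phi(z_-)$ for $s<z_-$. Therefore
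\[
\limsup_{\eps\downarrow0}\max u_x^\eps\le z_+,\qquad\liminf_{\eps\downarrow0}\min u^\eps_x\ge z_-.
\]
The opposite inequalities follow from (i), because $\nu^*$ charges both $z_+$ and $z_-$.

For (iii), note that $\widetilde W$ also satisfies the hypotheses of (ii), with the same $z_\pm$. Let $\widetilde\EE^\eps$ be the corresponding functional. Part (ii) holds for any choice of minimizers. So, for small $\eps$, every minimizer $u$ of $\EE^\eps$ and every minimizer $\tilde u$ of $\widetilde\EE^\eps$ has its derivative in the set where $W=\widetilde W$. Then
\[
\EE^\eps(u)\le\EE^\eps(\tilde u)=\widetilde\EE^\eps(\tilde u)\le\widetilde\EE^\eps(u)=\EE^\eps(u).
\]
Hence $u$ and $\tilde u$ minimize both functionals.\qed

\section{Some remarks on the three-well problem}\label{sec:three}

\subsection{Proof of Theorem \ref{thm:three}}

The parameter $t\in[0,1]$ determines $\mu\in\PP$, since $|z_1|\lambda_1=b$ and $1=\lambda_1+\lambda_2+\lambda_3=b(\alpha t+\beta)$. We have $Y_\mu=bt$ on $[z_2,z_3)$, $Y_\mu=b$ on $(-\infty,z_1]\cup[z_3,\infty)$, and $Y_\mu=0$ elsewhere. Hence
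\[
3Q(\mu)=b^3(\alpha t^3+\beta),\qquad
S(\mu)=
\begin{cases}
E_0+E_1,&t=0,\\
E_0+2E_1,&0<t<1,\\
E_0,&t=1.
\end{cases}
\]
So $\varphi(\mu)=b\widetilde F(t)$, where $\widetilde F=F$ on $(0,1)$, $\widetilde F(0)=F_0<F(0)$ and $\widetilde F(1)=F_1<F(1)$. The functions $\mu\mapsto\langle\mu,g\rangle$ on $\PP$ are exactly the linear combinations of $b$ and $bt$. By \eqref{dual}, $\psi(\mu)=bG(t)$, where $G$ is the supremum of the affine functions lying below $\widetilde F$ on $[0,1]$.

The function $F$ is smooth on $[0,\infty)$, with $F''>0$ on $(0,\infty)$. Its tangent at $t$ is
\[
\ell_t(s)=\bigl(\tfrac32(E_0+2E_1)\bigr)^{\frac23}\frac{\alpha t^2s+\beta}{(\alpha t^3+\beta)^{2/3}}.
\]
Let $t_0$ be given by the formula in the statement. Then $\alpha t_0^3+\beta=\beta(E_0+2E_1)/(E_0+E_1)$, and so
\[
\ell_{t_0}(s)=F_0+F'(t_0)s,\qquad F'(t_0)=\bigl(\tfrac32E_1\bigr)^{\frac23}\alpha^{\frac13}.
\]
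Thus \eqref{criterion} says precisely that $F_1\le\ell_{t_0}(1)$.

If \eqref{criterion} holds, the chord $\ell(t):=(1-t)F_0+tF_1$ satisfies $\ell\le\ell_{t_0}\le F$ on $[0,1]$. Hence $G=\ell$, and
\[
\psi(\mu)=b\,\ell(t)=z_3\lambda_3F_0+z_2\lambda_2F_1=A_0\lambda_2+B_0\lambda_3.
\]

Suppose now that \eqref{criterion} fails. If $t_0\ge1$, then $\alpha\le\beta E_1/(E_0+E_1)$, so that
\[
E_0^2(\alpha+\beta)\le\beta E_0^2\,\frac{E_0+2E_1}{E_0+E_1}\le\beta(E_0+E_1)^2,
\]
and \eqref{criterion} would hold. So $t_0<1$.

The function $t\mapsto\ell_t(1)$ has derivative $F''(t)(1-t)>0$ on $(0,1)$. It is smaller than $F_1$ at $t_0$, and equal to $F(1)>F_1$ at $1$. So there is exactly one $t_1\in(t_0,1)$ with $\ell_{t_1}(1)=F_1$.

Consider the function equal to $\ell_{t_0}$ on $[0,t_0]$, to $F$ on $[t_0,t_1]$, and to $\ell_{t_1}$ on $[t_1,1]$. It is convex and continuous, it lies below $\widetilde F$, and it agrees with $\widetilde F$ on $\{0\}\cup[t_0,t_1]\cup\{1\}$. Being affine on the two remaining intervals, it coincides with $G$. Finally, $G$ is convex, agrees with $\ell$ at $0$ and $1$, and satisfies $G(t_0)<\ell(t_0)$. Hence $G<\ell$ on $(0,1)$.\qed

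\begin{rmrk}
With $z_{i1}:=1-z_i/z_1$, hypothesis (H7) of \cite{DP} is the inequality
\[
\tfrac94(E_0+2E_1)^2\bigl(z_2^2z_{21}+y^3z_3^2z_{31}+3yz_2z_{31}(yz_3+z_2)\bigr)\ge(A_0+B_0y)^3\qquad\text{for all }y\ge0.
\]
Put $t=z_2/(z_2+z_3y)$. The left hand side equals $(z_2+z_3y)^3F(t)^3$, and the right hand side equals $(z_2+z_3y)^3\ell(t)^3$. So (H7) means that $F\ge\ell$ on $(0,1]$. By the proof above, this is equivalent to \eqref{criterion}.
\end{rmrk}

\subsection{Two examples}

Let $W(s)=(s^2-1)^2(s-4)^2$. Then $z_3>3|z_1|$ and (H6) fails, so neither of the two main theorems of \cite{DP} applies. Here $E_0=\frac{32}3$, $E_1=\frac{63}2$, $\alpha=\frac34$ and $\beta=\frac54$, and \eqref{criterion} holds. The second $\Gamma$-limit therefore has the density $A_0\lambda_2+B_0\lambda_3$. By Theorem \ref{thm:select}, for small $\eps$ the minimizers are those of a potential with the two wells $\pm1$ only.

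Let now $W(s)=(s^2-1)^2(s-\frac12)^2$, the example in \cite[Section 7]{DP} for which the affine formula is false. Here $E_0=\frac{135}{96}$, $E_1=\frac7{96}$, $\alpha=1$ and $\beta=2$, and \eqref{criterion} reads
\[
54675^{\frac13}\le40328^{\frac13}+49^{\frac13}.
\]
The left hand side is larger than $37.954$ and the right hand side is smaller than $37.953$. So the second $\Gamma$-limit is given by Theorem \ref{thm:three}(ii). In it $t_0=(7/71)^{1/3}$, and $t_1$ is the root in $(t_0,1)$ of
\[
149^2(t^2+2)^3=3\cdot135^2(t^3+2)^2.
\]

\end{document}
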